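\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Fb}{\mathbb{F}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Zbar}{\overline{Z}}
\newcommand{\tauhat}{\widehat{\tau}}
\newcommand{\deltahat}{\widehat{\delta}}
\newcommand{\CI}{\mathrm{CI}}

\title{Must a guarantee cost the rate?\\
Non-asymptotically valid and asymptotically exact\\
confidence intervals for scrambled Sobol' points}
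\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Randomized quasi-Monte Carlo (RQMC) integrates more accurately than Monte Carlo, but the confidence intervals known to be valid for all bounded integrands give up a power of the budget $N$.
When the RQMC variance decays like $n^{-\theta}$, their length is of order $N^{-\theta/(\theta+1)}$.
We remove this loss for Sobol' points, and all other binary digital nets, under nested uniform scrambling.
We give a closed-form interval that is valid for every measurable integrand with values in $[0,1]$ and has length of order $N^{-\min(\theta,2)/2}$, simultaneously for all $\theta\geq1$.
No valid procedure has a better rate.
If the number of replicates tends to infinity, however slowly, and the standard deviation of the estimate is of larger order than $1/N$, the interval is also asymptotically exact and equivalent to the usual Gaussian one.
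The construction combines the Berry--Esseen enlargement of Derumigny, Girard and Guyonvarch with a new kurtosis inequality for scrambled nets, which requires no regularity of the integrand.
It extends to unbounded integrands and to higher-order scrambled nets.
In contrast, under linear matrix scrambling, no valid interval computed from a bounded number of replicate averages improves on the Monte Carlo rate, even over constant integrands.

\medskip
\noindent\textbf{Keywords}: randomized quasi-Monte Carlo; non-asymptotic inference; digital nets; kurtosis.

\noindent\textbf{MSC Classification}: 65C05; 62G15; 60E15.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A method for computing $\mu=\int_{[0,1]^s}f$ is judged on two counts: the size of its error, and what it can certify about that error.
Plain Monte Carlo does well on the second count, and randomized quasi-Monte Carlo (RQMC) on the first.
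In RQMC, a budget of $N=nR$ evaluations is spent on $R$ independent randomizations of an $n$-point rule.
Accuracy calls for a large $n$, while error assessment seems to call for a large $R$.
The survey \cite{owen2025} presents this conflict as a main difficulty of the subject, and records that the intervals with guaranteed coverage shrink at a slower rate than the RQMC standard deviation.
In this paper, we determine how much of that loss is necessary.

\medskip

We look for intervals that are \emph{non-asymptotically valid and asymptotically exact} (NAVAE), in the terminology of \cite{dgg}: their coverage is never below the nominal level $1-\alpha$, and it tends to that level.
We ask for validity at every measurable $f$ with values in $[0,1]$.
This has an unavoidable price, by an argument in the spirit of \cite{bahadur}.

\begin{prop}
\label{prop:barrier}
Let $\alpha\in(0,1/2)$ and $c:=(1-2\alpha)/2$.
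Consider a procedure, possibly randomized and adaptive, that evaluates $f$ at no more than $N$ points and returns an interval.
Suppose that its coverage is at least $1-\alpha$ for every measurable $f:[0,1]^s\to[0,1]$.
Then, for every such $f$, the interval has length at least $c/(2N)$ with probability at least $c$.
\end{prop}

The proof is in Appendix~\ref{app:intro}.
We show that, as far as rates are concerned, there is no other price.
Consider Sobol' points, or any binary digital net, under the nested uniform scrambling of \cite{owen1995}, and let $\tau$ be the standard deviation of the average of the $R$ replicates.
Once $R$ exceeds a threshold that depends on $s$ and $\alpha$ but not on $n$, we obtain valid intervals of expected length
\begin{itemize}
\item $O(\tau+N^{-1})$ for integrands with known bounds (Section~\ref{sec:bounded});
\item $O(\tau+N^{-1+1/p})$ for integrands with a known bound on their $L^p$ norm (Section~\ref{sec:unbounded});
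\item $O(\tau)$ for a non-constant smooth integrand with a known bound on its derivatives, also with the higher-order scrambled nets of \cite{dick2011} (Section~\ref{sec:smooth}).
\end{itemize}
In each case, the interval is asymptotically exact if $R\to\infty$, at any speed, and $\tau$ is the dominant term.
The additional terms in the first two cases are of optimal order.

\medskip

Our construction follows Derumigny, Girard and Guyonvarch \cite{dgg}.
For i.i.d.\ observations with a known bound on the kurtosis, they enlarge the usual interval by explicit amounts that pay for the Berry--Esseen error and for the estimation of the variance.
Related ideas appear in \cite{romano} and, for plain Monte Carlo integration, in \cite{hjlo}.
The obstacle in RQMC is that a replicate is an average of $n$ dependent evaluations, and boundedness of $f$ gives no obvious control of its kurtosis as $n$ grows.
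Our main technical result, Theorem~\ref{thm:kurtosis}, supplies this control.
A replicate with standard deviation $\sigma$ has kurtosis $O(1+(n\sigma)^{-2})$, just like an average of $n$ independent bounded variables.

\medskip

The closest earlier work is that of Jain, Hickernell, Owen and Sorokin \cite{jain}, who apply empirical Bernstein and betting intervals to the replicates.
If $\sigma^2$ is of order $n^{-\theta}$, the best choice of $n$ gives a length of order $N^{-\theta/(\theta+1)}$.
This exponent comes from balancing $\tau$ against a term of order $1/R$.
By Proposition~\ref{prop:barrier}, such a term is present in every interval that is valid for all i.i.d.\ samples of size $R$ in $[0,1]$, including the sharper ones of \cite{austern,ming}.
Table~\ref{tab:rates} compares the rates.
With stratified sampling or learned control variates, Bernstein's inequality can be applied directly to the evaluations, which are then independent, but the estimator is no longer the RQMC one.

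\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{l|cccc}
Variance exponent & $\theta>1$ & $\theta=3/2$ & $\theta=2$ & $\theta=3$\\ \hline
Plain Monte Carlo & $N^{-1/2}$ & $N^{-1/2}$ & $N^{-1/2}$ & $N^{-1/2}$\\
Jain et al.\ \cite{jain}, $n$ tuned to $\theta$ & $N^{-\theta/(\theta+1)}$ & $N^{-3/5}$ & $N^{-2/3}$ & $N^{-3/4}$\\
Theorem~\ref{thm:minimax} (optimal) & $N^{-\min(\theta,2)/2}$ & $N^{-3/4}$ & $N^{-1}$ & $N^{-1}$
\end{tabular}
\caption{Length of intervals that are valid for all integrands with values in $[0,1]$. Indicators of sets with a regular boundary satisfy the variance bound with $\theta=1+1/s$ \cite{hewang}.}
\label{tab:rates}
\end{table}

A second line of work is asymptotic.
Loh \cite{loh} proves a central limit theorem for one scrambled net with quality parameter $t=0$ and a smooth integrand.
Nakayama and Tuffin \cite{nakayama} treat general RQMC methods, under sufficient conditions that typically require $R$ to grow like a power of $n$.
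For the linear scrambling of \cite{matousek}, Pan and Owen \cite{panowen_skew} bound the skewness of a replicate, motivated by the good empirical coverage reported in \cite{lecuyer}.
Pan \cite{pan} justifies quantile intervals for a class of infinitely differentiable integrands, and notes that coverage guarantees are missing for higher-order scrambled nets.
We know of no earlier RQMC interval that
\begin{enumerate}
\item[(i)] is valid for every bounded integrand and every sample size,
\item[(ii)] has the optimal rate, without knowledge of the regularity of $f$,
\item[(iii)] is asymptotically exact with no growth condition linking $R$ to $n$.
\end{enumerate}
Our constants are explicit, but they are large and exponential in $s$.
The results settle which rates can be guaranteed, and do not yet give a competitive method for moderate budgets.

\medskip

Section~\ref{sec:notation} sets the framework.
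Section~\ref{sec:bounded} contains the kurtosis inequality, the interval and its optimality.
Section~\ref{sec:extensions} treats other integrands and shows that linear scrambling cannot replace nested scrambling.
Section~\ref{sec:practical} discusses the constants.
Proofs are in Appendices~\ref{app:intro}--\ref{app:extensions}, and the lemmas they rely on are in Appendix~\ref{app:lemmas}.

\section{Notation, scrambled nets and quality measures}
\label{sec:notation}

\subsection{Notation}

We identify a point of $[0,1]^s$ with its $s$ sequences of binary digits, which is unambiguous outside a null set.
Integrals and norms $\|\cdot\|_p$ refer to the uniform measure, and $|I|$ is the measure of a set $I$.
For $k\in\{0,1,\dots\}^s$, we write $|k|:=k_1+\dots+k_s$.
A \emph{cell of level $k$} is a set obtained by prescribing the first $k_j$ digits of coordinate $j$, for each $j$.
We denote by $\Phi$ the standard normal c.d.f.\ and set $z:=\Phi^{-1}(1-\alpha/2)$.

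\subsection{Scrambled digital nets}

Let $n=2^m$.
A \emph{binary digital net} is a family of points $(a_i)_{i\in\Fb_2^m}$ such that every digit of every coordinate of $a_i$ is an $\Fb_2$-linear function of $i$.
It is a \emph{$(t,m,s)$-net}, where $0\leq t\leq m$, if every cell of level $k$ with $|k|\leq m-t$ contains $2^{m-|k|}$ of the points.
We call it \emph{stratified} if, in each coordinate, the first $m$ digits take each of their $2^m$ values once.
For every $m$, the first $2^m$ points of a Sobol' sequence form a stratified binary digital net, with $t$ bounded in terms of $s$ only \cite{dickpill}.

\medskip

Nested uniform scrambling uses independent fair signs $\varepsilon_{j,v}$, one for each coordinate $j$ and each finite binary word $v$.
The random map $\pi$ flips digit $l$ of coordinate $j$ if and only if $\varepsilon_{j,v}=-1$, where $v$ consists of the first $l-1$ original digits of that coordinate.
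Each $\pi(a_i)$ is uniformly distributed, so
\[
Z(f):=\frac1n\sum_i f(\pi(a_i))
\]
has expectation $\mu=\mu(f)$.
We denote its standard deviation by $\sigma=\sigma_n(f)$.
Given $R\geq3$ independent copies $Z_1,\dots,Z_R$, we set
\[
N:=nR,\qquad \Zbar:=\frac1R\sum_{r=1}^RZ_r,\qquad \tau:=\frac{\sigma}{\sqrt R},\qquad
\tauhat^2:=\frac{1}{R(R-1)}\sum_{r=1}^R(Z_r-\Zbar)^2 .
\]
Throughout, the net is a binary digital $(t,m,s)$-net, and
\[
K:=30^s,\qquad \Gamma:=2^{t+s-1}.
\]
The scrambling is nested, except in Section~\ref{sec:linear}.

\subsection{Quality measures for confidence intervals}

An interval is \emph{valid} over a class of integrands if it contains $\mu(f)$ with probability at least $1-\alpha$, for every $f$ in the class and all $n$ and $R$.
Asymptotic statements concern sequences along which $s$ is fixed and $t$ is bounded, while $n$, $R$ and $f$ may all vary.
An interval is \emph{asymptotically exact} along such a sequence if its coverage tends to $1-\alpha$.
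We call it \emph{efficient} if its endpoints are $\Zbar\pm z\tau+o_P(\tau)$.
This is the form singled out in \cite{romano,dgg}.
Here it expresses equivalence with the Gaussian interval for the same estimator.

\section{NAVAE confidence intervals for bounded integrands}
\label{sec:bounded}

\subsection{Setting and a kurtosis inequality}

Let $\Hc$ be the linear span of the indicators of all cells of level $k$ with $|k|\leq m-t$.
Since $\pi$ permutes the cells of each level, the scrambled net integrates every function in $\Hc$ exactly.
For $M>0$, let
\[
\Fc(M):=\big\{f:\ \|f-\phi\|_\infty\leq M\text{ for some }\phi\in\Hc\big\}.
\]
Taking $\phi=1/2$ shows that $\Fc(1/2)$ contains every measurable function with values in $[0,1]$.
Non-constant functions $\phi$ are needed only in Section~\ref{sec:smooth}.

\begin{thm}
\label{thm:kurtosis}
For every $f\in\Fc(M)$,
\[
\E\big[(Z(f)-\mu)^4\big]\leq K\sigma^2\bigg(\sigma^2+\Big(\frac{2^s\,\Gamma M}{n}\Big)^2\bigg).
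\]
\end{thm}

The proof, given in Appendix~\ref{app:kurtosis}, has three steps.
First, the error is a martingale in the signs of each coordinate, so its fourth moment is controlled by the second moment of a sum of squares $V$ with $\E V=\sigma^2$.
Second, the group structure of the net gives the exact identity $V=Z(g)/n$ for a deterministic function $g\geq0$.
Thus $V$ is itself a scrambled net estimate, and the known variance bound for such estimates applies to it.
Third, although $g$ need not be bounded by any constant depending on $s$, $t$ and $M$, a packing argument shows that $\int g^2\leq4^s\Gamma M^2\int g$.

\medskip

Two quantities summarize what the theorem gives for inference:
\begin{equation}
\label{eq:delta}
\rho:=\frac{2^s\sqrt K\,\Gamma M}{N},\qquad\qquad \delta:=\sqrt{\frac KR}+\frac{\rho}{\tau},
\end{equation}
with $\delta:=+\infty$ if $\tau=0$.
The first is known to the user and is of order $1/N$.
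The second is unknown, and the kurtosis of a replicate is at most $R\delta^2$.
This already bounds the coverage error of the usual interval.

\begin{cor}
\label{cor:usual}
For every $f\in\Fc(M)$,
\[
\Big|\Prob\big(|\Zbar-\mu|\leq z\tauhat\big)-(1-\alpha)\Big|\leq2\delta+z\sqrt\delta .
\]
In particular, for integrands with values in $[0,1]$, the usual interval is asymptotically exact as soon as $R\to\infty$ and $N\tau\to\infty$.
\end{cor}

\subsection{Presentation of our confidence interval}

If $\delta$ were known and small, we could proceed as in \cite{dgg}, and replace $z$ by $\psi(\delta)$, where
\[
\psi(x):=\frac{\Phi^{-1}(1-\alpha/2+x)}{1-\sqrt x},\qquad 0\leq x\leq\alpha/4 .
\]
The numerator pays for the normal approximation, and the denominator for the estimation of $\tau$.
Two changes are needed because $\delta$ is unknown.
When $\delta$ is small, $\tauhat$ is reliable, and we can plug it into \eqref{eq:delta} with a safety factor.
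When $\delta$ is large although $R$ is large, $\tau$ is at most a multiple of $\rho$, and a fixed minimal length ensures coverage.
We therefore define
\[
R_0:=\Big\lceil\frac{64K}{\alpha^2}\Big\rceil,\qquad
\deltahat:=\min\bigg\{\sqrt{\frac KR}+\frac{2\rho}{\tauhat}\,,\ \frac\alpha4\bigg\},\qquad
H:=\max\Big\{\psi(\deltahat)\,\tauhat\,,\ \frac{8\rho}{\alpha^{3/2}}\Big\},
\]
with $\deltahat:=\alpha/4$ if $\tauhat=0$, and
\[
\CI_M:=\begin{cases}[\,\Zbar-H,\ \Zbar+H\,]&\text{if }R\geq R_0,\\ \Rb&\text{otherwise.}\end{cases}
\]
The interval uses only the $R$ replicate averages and has no tuning parameter.

\subsection{Properties of our confidence interval}

We begin with validity, proved in Appendix~\ref{app:valid}.

\begin{thm}
\label{thm:valid}
For every $\alpha\in(0,1)$ and $M>0$, the interval $\CI_M$ is valid over $\Fc(M)$.
\end{thm}

The next result, proved in Appendix~\ref{app:exact}, bounds the length and the excess coverage at each integrand.

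\begin{thm}
\label{thm:exact}
There is a constant $C_\alpha$, depending only on $\alpha$, such that for all $R\geq R_0$ and $f\in\Fc(M)$:
\begin{enumerate}
\item[(i)] $\E H\leq C_\alpha(\tau+\rho)$;
\item[(ii)] if $\delta\leq\alpha/4$, then $|H/\tau-z|\leq C_\alpha\sqrt\delta$ with probability at least $1-\delta$;
\item[(iii)] $\Prob(\mu\in\CI_M)\leq1-\alpha+C_\alpha\sqrt\delta$.
\end{enumerate}
In particular, if $R\to\infty$ and $\lambda\to\infty$, then $\CI_{1/2}$ is asymptotically exact and efficient, uniformly over all $f$ with values in $[0,1]$ such that $N\tau\geq\lambda$.
\end{thm}

The threshold $1/N$ cannot be lowered: for $\alpha<1/2$, Proposition~\ref{prop:barrier} shows that no valid interval is efficient when $N\tau\to0$.

\medskip

We now compare $\CI_{1/2}$ with all other procedures, whether or not they use nets.
Fix a Sobol' sequence in dimension $s$.
For $\theta\geq1$ and $A\geq1$, let
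\[
\Gc(\theta,A):=\big\{f:[0,1]^s\to[0,1]\ :\ \sigma_n(f)^2\leq An^{-\theta}\text{ for all }n=2^m\big\}.
\]

\begin{thm}[Optimal rate]
\label{thm:minimax}
Let $\alpha\in(0,1/2)$, $\theta\geq1$ and $A\geq1$.
There are $c,C>0$, depending only on $\alpha,s,\theta,A$, such that for every large enough budget $N$:
\begin{enumerate}
\item[(i)] with $R=R_0$, and $n$ the largest power of two not exceeding $N/R_0$, the expected length of $\CI_{1/2}$ is at most $CN^{-\min(\theta,2)/2}$ at every $f\in\Gc(\theta,A)$;
\item[(ii)] every procedure as in Proposition~\ref{prop:barrier} has expected length at least $cN^{-\min(\theta,2)/2}$ at some $f\in\Gc(\theta,A)$.
\end{enumerate}
\end{thm}

The proof is in Appendix~\ref{app:minimax}.
The design in (i) does not depend on $\theta$ or $A$.
Any larger fixed $R$ gives the same rate, and brings the limiting coverage as close to $1-\alpha$ as desired when $N\tau\to\infty$.
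For exactness in the limit we let $R\to\infty$, which multiplies the bound in (i) by a factor that can diverge arbitrarily slowly.

\section{Other integrands and other scrambles}
\label{sec:extensions}

The results of this section are proved in Appendix~\ref{app:extensions}.

\subsection{Unbounded integrands}
\label{sec:unbounded}

Suppose that $\|f\|_p\leq L$, for known $p\in(2,\infty)$ and $L>0$.
Let $T:=LN^{1/p}$ and $f_T:=\max(-T,\min(f,T))$.
Compute $\CI_T$ from the integrand $f_T$, and add $T/N$ to its half-length.

\begin{prop}
\label{prop:unbounded}
This interval is valid over $\{f:\|f\|_p\leq L\}$.
For $R\geq R_0$, its expected length is at most $C(\tau+LN^{-1+1/p})$, where $\tau$ refers to $f$ and $C$ depends only on $\alpha,s,t$.
It is asymptotically exact and efficient if $R\to\infty$ and $N^{1-1/p}\tau/L\to\infty$.

Conversely, for $\alpha<1/2$, every procedure that uses at most $N$ evaluations and is valid over this class has expected length at least $c_\alpha LN^{-1+1/p}$ at every $f$ with $\|f\|_p\leq L/2$, where $c_\alpha>0$.
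\end{prop}

\subsection{Smooth integrands and higher-order scrambled nets}
\label{sec:smooth}

For smooth integrands, $\tau$ can be much smaller than $1/N$, and a valid interval of length $O(\tau)$ needs more prior information.
A crude bound on the derivatives is enough.

Let $s=ds'$ for an integer $d\geq1$.
The interlacing map $D:[0,1]^s\to[0,1]^{s'}$ places digit $l$ of coordinate $(j-1)d+e$ in position $(l-1)d+e$ of coordinate $j$, for $1\leq e\leq d$.
It preserves the uniform measure.
The scrambled net estimate of order $d$ of $\int F$, introduced in \cite{dick2011}, is $Z(F\circ D)$.
The case $d=1$ is ordinary scrambling.
Define
\[
M_n:=L\,2^{ds}\sum_{l>m-t}\binom{l+s-1}{s-1}2^{-dl}=O\big(n^{-d}m^{s-1}\big).
\]

\begin{prop}
\label{prop:smooth}
Suppose that the partial derivatives of $F$ of order at most $d$ in each variable are continuous on $[0,1]^{s'}$ and bounded by $L$.
Then $F\circ D\in\Fc(M_n)$, so $\CI_{M_n}$ is valid for all such $F$.
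For $R\geq R_0$, its expected length is $O(R^{-1/2}n^{-d-1/2}m^{(s-1)/2})$.

If the nets are stratified and $F$ is fixed and non-constant, then $\rho/\tau\to0$ as $n\to\infty$.
Both $\CI_{M_n}$ and $[\Zbar\pm z\tauhat]$ are then asymptotically exact and efficient when $n$ and $R$ tend to infinity, at any relative speed.
\end{prop}

\subsection{An impossibility result for linear scrambling}
\label{sec:linear}

The linear scrambling of \cite{matousek} is a common substitute for nested scrambling.
It replaces the digit sequence $y$ of each coordinate by $Py+w$ over $\Fb_2$.
Here $P$ is an infinite lower triangular matrix with unit diagonal, and the entries below the diagonal and the digits of $w$ are independent fair bits, drawn afresh for each coordinate.
The two scrambles give the same variance for every integrand.
Nevertheless, they do not allow the same guarantees.

\begin{prop}
\label{prop:linear}
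Let $\alpha\in(0,1/3)$ and $n\geq4096R^3$.
Let $Z_1,\dots,Z_R$ come from independent linear scramblings of a stratified binary digital net.
Consider an interval computed from $Z_1,\dots,Z_R$, possibly with auxiliary randomization, that is valid for all integrands with values in $[0,1]$.
Then there is a constant integrand at which its expected length is at least
\[
\frac{1-3\alpha}{512\,R^2\sqrt N}.
\]
\end{prop}

For bounded $R$, this is the Monte Carlo rate, whereas nested scrambling gives $O(1/N)$ at the same integrands.
The proof exhibits an indicator function for which, with probability at least $1/2$, all the replicates agree exactly and all miss $\mu$ by at least $1/(512R^2\sqrt N)$.

\section{Practical considerations}
\label{sec:practical}

The threshold $R_0$ does not depend on $n$ or $t$, but it is large.
For $s=2$ and $\alpha=0.05$, it is about $2.3\times10^7$.
We have not optimized the constants, and we report no simulations.
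At moderate budgets, the intervals of \cite{jain} remain preferable.

The quality parameter enters the interval only through $\rho$.
The proofs show that $\Gamma$ may be replaced by the largest gain coefficient of the net, $\max_k\Gamma_k$ in Lemma~\ref{lem:net}, which can be smaller.
The factor $K=30^s$ comes from applying a martingale inequality once per coordinate.
We do not know the best constant in Theorem~\ref{thm:kurtosis}, nor whether a number of replicates independent of $s$ can give the rate of Theorem~\ref{thm:minimax}.
The optimal rate under linear scrambling, when $R$ may grow, is also left open.

\appendix

\section{Proof of results in Section~\ref{sec:intro}}
\label{app:intro}

\begin{proof}[Proof of Proposition~\ref{prop:barrier}]
Fix $f$, and divide the cube into $J:=\lceil N/c\rceil\leq2N/c$ slabs of equal measure.
A run of the procedure visits at most $N$ slabs.
Hence, when the integrand is $f$, some slab $S$ is visited with probability at most $N/J\leq c$.
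Let $f_0$ and $f_1$ agree with $f$ outside $S$, and equal $0$ and $1$ respectively on $S$.
Run the procedure on $f$, $f_0$ and $f_1$ with the same internal randomness.
If the first run does not visit $S$, the three outputs coincide.
So, with probability at least $1-c-2\alpha=c$, the interval returned for $f$ contains both $\mu(f_0)$ and $\mu(f_1)$.
These two numbers differ by $1/J$.
\end{proof}

\section{Proof of results in Section~\ref{sec:bounded}}
\label{app:bounded}

\subsection{Proof of Theorem~\ref{thm:kurtosis}}
\label{app:kurtosis}

Subtracting an element of $\Hc$ from $f$ does not change $Z(f)-\mu$, so we may assume that $\|f\|_\infty\leq M$.
The averages $f_l$ of $f$ over the cells of level $(l,\dots,l)$ satisfy the same bound and converge to $f$ in $L^4$.
Moreover, $\E[(Z(f_l)-Z(f))^4]\leq\|f_l-f\|_4^4$ by Jensen's inequality.
We may therefore assume that $f$ is a \emph{step function}, that is, constant on the cells of some level.

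Let $V$ and $g$ be as in Lemma~\ref{lem:square}.
Then $V=Z(g)/n$ and $\int g=n\sigma^2$.
We apply the variance bound of Lemma~\ref{lem:square} to the function $g$, and then Lemma~\ref{lem:packing}:
\[
\E V^2=\sigma^4+\frac{\Var\,Z(g)}{n^2}\leq\sigma^4+\frac{\Gamma}{n^3}\int g^2
\leq\sigma^4+\frac{4^s\Gamma^2M^2}{n^2}\,\sigma^2 .
\]
Lemma~\ref{lem:fourth} gives $\E[(Z(f)-\mu)^4]\leq K\,\E V^2$, and the result follows. \qed

\subsection{Proof of Corollary~\ref{cor:usual}}

We may assume that $\delta<1$.
By Lemma~\ref{lem:replicates}(ii), outside an event of probability at most $\delta$, the half-length $z\tauhat$ lies between $z\tau(1-\sqrt\delta)$ and $z\tau(1+\sqrt\delta)$.
Apply Lemma~\ref{lem:replicates}(i) at $y=z(1\pm\sqrt\delta)$, and use that $2\Phi$ is $1$-Lipschitz. \qed

\subsection{Proof of Theorem~\ref{thm:valid}}
\label{app:valid}

There is nothing to prove if $R<R_0$ or $\tau=0$.
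Assume that $R\geq R_0$, so that $\sqrt{K/R}\leq\alpha/8$, and that $\tau>0$.
The number $\delta$ is deterministic, and we distinguish two cases.

\paragraph{Case 1: $\delta>\alpha/4$.}
Then $\rho/\tau>\alpha/8$.
By Chebyshev's inequality,
\[
\Prob\big(|\Zbar-\mu|>H\big)\leq\Prob\big(|\Zbar-\mu|>8\rho\,\alpha^{-3/2}\big)\leq\frac{\alpha^3\tau^2}{64\rho^2}\leq\alpha .
\]

\paragraph{Case 2: $\delta\leq\alpha/4$.}
Let $\mathcal E:=\{|\tauhat/\tau-1|\leq\sqrt\delta\}$.
On $\mathcal E$, we have $\tauhat\leq2\tau$, hence $\deltahat\geq\delta$.
Since $\psi$ is positive and increasing, on $\mathcal E$,
\[
H\geq\psi(\delta)(1-\sqrt\delta)\,\tau=\tau\,\Phi^{-1}(1-\alpha/2+\delta).
\]
The two parts of Lemma~\ref{lem:replicates} now give
\[
\Prob\big(|\Zbar-\mu|>H\big)\leq\Prob(\mathcal E^c)+\Prob\big(|\Zbar-\mu|>\tau\,\Phi^{-1}(1-\alpha/2+\delta)\big)
\leq\delta+(\alpha-2\delta)+\delta=\alpha .
\]
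This proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm:exact}}
\label{app:exact}

Part (i) follows from $H\leq\psi(\alpha/4)\tauhat+8\rho\,\alpha^{-3/2}$ and $\E\tauhat^2=\tau^2$.

For (ii), note that $z\leq\psi(x)\leq z+C\sqrt x$ on $[0,\alpha/4]$, with $C$ depending only on $\alpha$.
The event $\mathcal E$ above has probability at least $1-\delta$.
On it, $\tauhat\geq\tau/2$, because $\sqrt\delta\leq1/2$, and so $\deltahat\leq4\delta$.
Also, $\rho\leq\delta\tau$.
Hence, on $\mathcal E$,
\[
z(1-\sqrt\delta)\leq\frac H\tau\leq\max\Big\{(1+\sqrt\delta)(z+2C\sqrt\delta),\ 8\delta\,\alpha^{-3/2}\Big\},
\]
which proves (ii).

If $\delta\leq\alpha/4$, part (ii) and Lemma~\ref{lem:replicates}(i) bound the coverage by $2\Phi(z+C_\alpha\sqrt\delta)-1+2\delta$.
This gives (iii) after increasing $C_\alpha$.
If $\delta>\alpha/4$, the bound in (iii) exceeds $1$ as soon as $C_\alpha\geq2$.
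The last assertion holds because $\delta\leq\sqrt{K/R}+2^{s-1}\sqrt K\,\Gamma/\lambda$ for the integrands considered. \qed

\subsection{Proof of Theorem~\ref{thm:minimax}}
\label{app:minimax}

In (i), $n\geq N/(2R_0)$.
Thus $\tau=O(N^{-\theta/2})$ and $\rho=O(1/N)$, and Theorem~\ref{thm:exact}(i) applies.

For $\theta\geq2$, part (ii) follows from Proposition~\ref{prop:barrier}, applied to a constant integrand.
For $\theta<2$, we use the classical argument of \cite{bakhvalov}.
Let $J$ be the power of two in $[2N,4N)$, and let $b:=J^{(1-\theta)/2}/2$.
For $\omega\in\{-1,1\}^J$, let $f_\omega(x):=1/2+b\,\omega_l$ when $x_1$ lies in the $l$-th dyadic interval of length $1/J$.

The first coordinates of a scrambled stratified net consist of one uniform point in each dyadic interval of length $1/n$, and these points are independent.
Therefore $\sigma_n(f_\omega)^2\leq b^2/n\leq n^{-\theta}$ for $n<J$, and $\sigma_n(f_\omega)=0$ for $n\geq J$.
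So $f_\omega\in\Gc(\theta,A)$.

Draw $\omega$ uniformly.
Given the internal randomness of the procedure and the values it has seen, at least $N$ of the signs are still independent and fair.
The conditional law of $\mu(f_\omega)$ is thus supported on a lattice of step $2b/J$, and its atoms are at most $N^{-1/2}$.
If $\ell$ denotes the length of the interval, validity gives
\[
1-\alpha\leq N^{-1/2}\Big(1+\frac{J\,\E\ell}{2b}\Big).
\]
Hence $\E\ell\geq J^{-(1+\theta)/2}\big((1-\alpha)\sqrt N-1\big)\geq cN^{-\theta/2}$ for $N\geq16$.
The same bound then holds for at least one $\omega$. \qed

\section{Proof of results in Section~\ref{sec:extensions}}
\label{app:extensions}

\subsection{Proof of Proposition~\ref{prop:unbounded}}

Since $|f-f_T|\leq|f|\ind\{|f|>T\}$ and $(L/T)^p=1/N$, we have
\[
|\mu(f)-\mu(f_T)|\leq L^pT^{1-p}=\frac TN,\qquad \|f-f_T\|_2^2\leq L^pT^{2-p}=\frac{T^2}{N}.
\]
The first bound and Theorem~\ref{thm:valid} give validity.
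By the second bound and Lemma~\ref{lem:square}, the estimate $\Zbar$ computed from $f-f_T$ has standard deviation at most $\sqrt\Gamma\,T/N$.
Replacing $f$ by $f_T$ therefore changes $\mu$ and $\tau$ by $O(T/N)$, and changes $\Zbar$ by $O(T/N)$ in $L^2$.
Moreover, $\rho=O(T/N)$ for $M=T$, and $T/N=LN^{-1+1/p}$.

The bound on the length now follows from Theorem~\ref{thm:exact}(i).
If $R\to\infty$ and $T/N=o(\tau)$, then $\delta\to0$ for $f_T$.
Theorem~\ref{thm:exact}(ii) gives efficiency, and Lemma~\ref{lem:replicates}(i), applied to $f_T$, then gives asymptotic exactness.

For the converse, repeat the proof of Proposition~\ref{prop:barrier} with $f_0:=f$ and $f_1:=f+(L/2)J^{1/p}\ind_S$.
Both functions belong to the class, and their integrals differ by $(L/2)J^{-1+1/p}$. \qed

\subsection{Proof of Proposition~\ref{prop:smooth}}

We use the notation of Appendix~\ref{app:lemmas} for $f:=F\circ D$.

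\paragraph{Step 1. Upper bounds.}
Let $B$ have level $k\neq0$, and let $u:=\{j:k_j\geq1\}$.
Up to its sign, $c_B$ is $2^{-\#u}$ times an average of mixed differences of $f$, in which digit $k_j$ of coordinate $j$ is switched from $0$ to $1$ for each $j\in u$.
Such a switch increases one argument of $F$ by a fixed amount, which is at most $2^{d-dk_j}$.
At most $d$ switches concern the same argument.
Writing the mixed difference as an integral of a derivative of $F$ gives
\[
|c_B|\leq L\,2^{ds}\,2^{-d|k|}.
\]
The sets $I_B$ of a given level partition the cube, and $h_B\in\Hc$ when $|k|\leq m-t$.
Summing over the levels with $|k|>m-t$ shows that $f\in\Fc(M_n)$.
Lemmas~\ref{lem:net} and~\ref{lem:square} also give
\[
\sigma^2\leq\frac{\Gamma L^24^{ds}}{n}\sum_{|k|>m-t}4^{-d|k|}=O\big(n^{-2d-1}m^{s-1}\big).
\]
As $\rho=O(R^{-1}n^{-d-1}m^{s-1})$, the bound on the length follows from Theorem~\ref{thm:exact}(i).

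\paragraph{Step 2. Lower bound on the variance.}
Choose $j'$ such that $\partial_{j'}F$ is not identically zero, and let $j:=(j'-1)d+1$.
If $k_j=m+1$, stratification implies that the group $G_k$ in the proof of Lemma~\ref{lem:net} is trivial, so $\Gamma_k=1$.
Hence $\sigma^2\geq\|\Delta f\|_2^2/n$, where $\Delta f$ is the projection of $f$ on the Haar functions with $k_j=m+1$.

Now $|\Delta f|$ is half the absolute value of an average of increments of $f$.
These increments come from switching digit $m+1$ of coordinate $j$, and the average is over the later digits of that coordinate.
The switch increases argument $j'$ of $F$ by $n^{-d}/2$.
By uniform continuity of $\partial_{j'}F$,
\[
|\Delta f|=\tfrac14\,n^{-d}\big(|\partial_{j'}F\circ D|+o(1)\big)
\]
uniformly on the cube.
So $\sigma\geq cn^{-d-1/2}$ for large $n$, with $c>0$ depending on $F$.
It follows that $\rho/\tau=O(m^{s-1}/\sqrt{nR})\to0$.
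If also $R\to\infty$, then $\delta\to0$, and we conclude by Corollary~\ref{cor:usual}, Theorem~\ref{thm:exact} and Lemma~\ref{lem:replicates}(ii). \qed

\subsection{Proof of Proposition~\ref{prop:linear}}

\paragraph{Step 1. The integrand.}
Let $q=2^h$ be the power of two in $[2\sqrt N,4\sqrt N)$, and let $J:=\lfloor n/(4Rq)\rfloor\leq q$.
Identify $\Fb_2^{2h}$ with the plane $\Fb_q^2$, and choose $J$ distinct lines through the origin.
They are $\Fb_2$-subspaces of size $q$ that meet only at $0$; such families are the partial spreads used in \cite{dillon}.
Let $f(x):=1$ if digits $m+1,\dots,m+2h$ of $x_1$ form a vector on one of these lines, and $f(x):=0$ otherwise.
Then
\[
\mu(f)=\frac Jq-\frac{J-1}{q^2}.
\]
Since $n/(4Rq)\geq\sqrt n/(16R^{3/2})\geq4$, we have $J-1\geq\sqrt n/(32R^{3/2})$, and so
\begin{equation}
\label{eq:bias}
\frac{J-1}{q^2}\geq\frac{1}{512R^2\sqrt N}.
\end{equation}

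\paragraph{Step 2. The replicates.}
The first $m$ digits of the first coordinate of $a_i$ are a linear bijective function of $i$.
After linear scrambling, digits $m+1,\dots,m+2h$ of that coordinate therefore form the vector $Xi+w$, where the $2h\times m$ matrix $X$ and the vector $w$ are independent and uniform.

For a given line, the map $i\mapsto Xi$ modulo that line is given by a uniform $h\times m$ matrix.
It fails to be onto with probability at most $q/n$.
When it is onto, exactly $n/q$ of the vectors $Xi+w$ lie on the line.
Also, each of these vectors equals $0$ with probability $q^{-2}$.
If all the maps are onto and no vector equals $0$, the replicate equals $J/q$.
By a union bound,
\[
\Prob\big(Z_1=\dots=Z_R=J/q\big)\geq1-\frac{RJq}{n}-\frac{N}{q^2}\geq\frac12 .
\]

\paragraph{Step 3. Conclusion.}
Let $I$ be the possibly random interval returned when all the replicates equal $J/q$.
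Validity at $f$ gives $\Prob(\mu(f)\notin I)\leq2\alpha$.
At the constant integrand $J/q$, the output is always $I$, so $\Prob(J/q\notin I)\leq\alpha$.
With probability at least $1-3\alpha$, the interval $I$ contains both numbers, and \eqref{eq:bias} concludes the proof. \qed

\section{Additional lemmas}
\label{app:lemmas}

We first introduce the Haar system.
Let $\Wc$ consist of all finite binary words, including the empty one, and of an extra symbol $*$.
For a word $v$ of length $|v|$, let $I_v$ be the set of digit sequences $y$ that start with $v$, and let $h_v(y):=(-1)^{y_{|v|+1}}\ind_{I_v}(y)$.
Let $I_*$ be the set of all sequences, and $h_*:=1$.
For $B\in\Wc^s$, set
\[
I_B:=\prod_{j}I_{B_j},\qquad h_B(x):=\prod_jh_{B_j}(x_j),\qquad c_B:=\frac{1}{|I_B|}\int fh_B .
\]
The \emph{level} $k(B)$ has entry $0$ where $B_j=*$, and $|B_j|+1$ elsewhere.
The functions $h_B$ form an orthogonal basis of $L^2$, so $f=\sum_Bc_Bh_B$ and $\|f\|_2^2=\sum_Bc_B^2|I_B|$.
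For a step function these sums are finite.
Finally, let
\[
u_B:=\frac1n\sum_ih_B(a_i).
\]

The numbers $\Gamma_k$ below are the gain coefficients of \cite{owen1997}.
Their form and their bound for binary digital nets are due to \cite{panowen_gain}.
We give a proof because we need the identity for each $B$ separately.

\begin{lemma}
\label{lem:net}
For each $k\neq0$, there is $\Gamma_k\in[0,\Gamma]$ such that, for every $B$ of level $k$,
\[
n^2u_B^2=\Gamma_k\,\#\{i:a_i\in I_B\}.
\]
Moreover, $\Gamma_k=0$ if $|k|\leq m-t$.
\end{lemma}

\begin{proof}
Let $k^-_j:=\max(k_j-1,0)$, so that $I_B$ is a cell of level $k^-$.
Let $G_k$ be the subgroup of those $i$ for which the first $k_j^-$ digits of coordinate $j$ of $a_i$ vanish, for all $j$.
The set $\{i:a_i\in I_B\}$ is either empty or a coset of $G_k$.
On this set, $h_B(a_i)=\chi_k(i)$, where $\chi_k(i)$ is $-1$ raised to the sum, over all $j$ with $k_j\geq1$, of digit $k_j$ of coordinate $j$ of $a_i$.
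The function $\chi_k$ is a character of $\Fb_2^m$.
Its sum over a coset of $G_k$ is $\pm\#G_k$ if $\chi_k$ is trivial on $G_k$, and $0$ otherwise.
The identity thus holds with $\Gamma_k:=\#G_k$ in the first case and $\Gamma_k:=0$ in the second.

If $|k|\leq m-t$, the net integrates every $h_B$ of level $k$ exactly, so $u_B=0$ and $\Gamma_k=0$.
Otherwise, $|k^-|\geq m-t-s+1$.
Every cell of level $k^-$ then lies in a cell of some level $k'$ with $|k'|=\max(m-t-s+1,0)$, which contains at most $2^{t+s-1}$ points.
Hence $\#G_k\leq\Gamma$.
\end{proof}

We set $\Gamma_0:=0$.
The scrambling acts on words, coordinate by coordinate, and we let it fix $*$.
It thus permutes the elements of $\Wc^s$ of each level.
The image of a word $v$ depends only on the signs attached to the proper prefixes of $v$.
Let $\varepsilon_B:=\prod_j\varepsilon_{j,B_j}$, with $\varepsilon_{j,*}:=1$, and define
\[
Y_B:=\varepsilon_B\,c_{\pi B}\,u_B\quad\text{if }k(B)\neq0,\qquad Y_{(*,\dots,*)}:=0 .
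\]
Part (ii) of the next lemma is the variance formula of \cite{owen1997}.

\begin{lemma}
\label{lem:square}
\begin{enumerate}
\item[(i)] If $f$ is a step function, then $Z(f)-\mu=\sum_BY_B$, and
\[
V:=\sum_BY_B^2=\frac{Z(g)}{n},\qquad\text{where}\quad g:=\sum_B\Gamma_{k(B)}\,c_B^2\,\ind_{I_B}.
\]
\item[(ii)] For every $f\in L^2$, we have $\sigma^2=n^{-1}\sum_B\Gamma_{k(B)}c_B^2|I_B|\leq\Gamma\|f\|_2^2/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\pi(a)\in I_{\pi B}$ if and only if $a\in I_B$, and $h_{\pi B}(\pi(a))=\varepsilon_Bh_B(a)$.
Hence $f(\pi(a))=\sum_Bc_{\pi B}\,\varepsilon_B\,h_B(a)$.
Averaging over the net gives the first identity, because the term of level $0$ equals $\mu$.
By Lemma~\ref{lem:net},
\[
V=\frac1{n^2}\sum_i\sum_B\Gamma_{k(B)}\,c_{\pi B}^2\,\ind\{\pi(a_i)\in I_{\pi B}\}=\frac1{n^2}\sum_ig(\pi(a_i)),
\]
where the last step uses $k(\pi B)=k(B)$.

(ii) Let $f$ be a step function, and let $B\neq B'$.
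Choose $j$ with $B_j\neq B'_j$.
After exchanging $B$ and $B'$ if necessary, $B_j$ is a word, and $B'_j$ is either $*$ or a word that is not longer.
The sign $\varepsilon_{j,B_j}$ then affects none of $\pi B$, $\pi B'$ and $\varepsilon_{B'}$, so $\E[Y_BY_{B'}]=0$.
Therefore $\sigma^2=\E V=n^{-1}\int g$, which is the formula.
Both sides are continuous in $f\in L^2$, and step functions are dense.
\end{proof}

The next lemma iterates the square function inequality for conditionally symmetric martingales \cite{davis,wang}.
For the fourth moment, a direct proof is short.

\begin{lemma}
\label{lem:fourth}
If $f$ is a step function, then $\E[(Z(f)-\mu)^4]\leq30^s\,\E V^2$.
\end{lemma}

\begin{proof}
For a Euclidean vector $x$ and $y\geq0$, let $U(x,y):=|x|^4-6|x|^2y+3y^2$.
If $\varepsilon$ is a fair sign and $w$ is a fixed vector, then
\[
\E|x+\varepsilon w|^2=|x|^2+|w|^2,\qquad \E|x+\varepsilon w|^4\leq|x|^4+6|x|^2|w|^2+|w|^4 .
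\]
Expanding $U$, we obtain
\begin{equation}
\label{eq:super}
\E\,U(x+\varepsilon w,\,y+|w|^2)\leq U(x,y)-2|w|^4\leq U(x,y).
\end{equation}

For $0\leq j\leq s$, define
\[
V_j:=\sum_{B_1,\dots,B_j}\Big(\sum_{B_{j+1},\dots,B_s}Y_B\Big)^2,
\]
so that $V_0=(Z(f)-\mu)^2$ and $V_s=V$.
Fix $j\geq1$.
For $v\in\Wc$, let $W_v$ be the vector indexed by $(B_1,\dots,B_{j-1})$ whose entries are $\sum_{B_{j+1},\dots,B_s}Y_B$, with $B_j=v$.
Then
\[
V_{j-1}=\Big|\sum_vW_v\Big|^2,\qquad V_j=\sum_v|W_v|^2 .
\]

Condition on the signs of all coordinates other than $j$.
The vector $W_*$ is then fixed, and $U(W_*,|W_*|^2)=-2|W_*|^4\leq0$.
For a word $v$, the vector $W_v$ is $\varepsilon_{j,v}$ times a vector determined by the signs of shorter words.
Add these vectors one at a time, in order of increasing length, and apply \eqref{eq:super} at each of the finitely many steps.
After removing the conditioning, this gives
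\[
\E V_{j-1}^2-6\,\E[V_{j-1}V_j]+3\,\E V_j^2\leq0 .
\]
Let $a^2:=\E V_{j-1}^2$ and $b^2:=\E V_j^2$.
The Cauchy--Schwarz inequality yields $a^2-6ab+3b^2\leq0$, so $a\leq(3+\sqrt6)b$.
As $(3+\sqrt6)^2<30$, we get $\E V_{j-1}^2\leq30\,\E V_j^2$.
Iterating over $j$ proves the lemma.
\end{proof}

The following argument uses the packing condition behind product BMO \cite{chang}.
That space and multiparameter square functions have been used in discrepancy theory, for instance in \cite{bilyk}.

\begin{lemma}
\label{lem:packing}
If $f$ is a step function with $|f|\leq M$, then $\int g^2\leq4^s\,\Gamma M^2\int g$.
\end{lemma}

\begin{proof}
Let $w_B:=\Gamma_{k(B)}c_B^2|I_B|$, and let $g_B$ be the average of $g$ over $I_B$.
Then
\[
\int g=\sum_Bw_B,\qquad \int g^2=\sum_Bw_Bg_B .
\]
Let $g^*(x):=\sup\{g_B:x\in I_B\}$.
This function is bounded by the result of applying to $g$ the $s$ one-dimensional dyadic maximal operators in succession.
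By Doob's inequality, each of them has norm at most $2$ on $L^2$, so $\|g^*\|_2\leq2^s\|g\|_2$.

For $\lambda>0$, let $\Omega_\lambda:=\{g^*>\lambda\}$.
If $g_B>\lambda$, then $I_B\subset\Omega_\lambda$, so $c_B$ is also the Haar coefficient of $f\ind_{\Omega_\lambda}$.
By Bessel's inequality,
\[
\sum_{B:\,g_B>\lambda}w_B\leq\Gamma\,\|f\ind_{\Omega_\lambda}\|_2^2\leq\Gamma M^2|\Omega_\lambda| .
\]
Multiplying by $2\lambda$ and integrating over $\lambda$ gives
\[
\sum_Bw_Bg_B^2\leq\Gamma M^2\|g^*\|_2^2\leq4^s\,\Gamma M^2\int g^2 .
\]
By the Cauchy--Schwarz inequality,
\[
\Big(\int g^2\Big)^2\leq\Big(\sum_Bw_B\Big)\Big(\sum_Bw_Bg_B^2\Big)\leq4^s\,\Gamma M^2\int g\,\int g^2 .
\]
Since $g$ is a step function, $\int g^2$ is finite, and the claim follows.
\end{proof}

The last lemma is a consequence of Theorem~\ref{thm:kurtosis}.
We use the Berry--Esseen inequality in the following form \cite{shevtsova}: for $R$ i.i.d.\ variables with standardized third absolute moment $\beta$, the c.d.f.\ of the standardized sum is uniformly within $\beta/(2\sqrt R)$ of $\Phi$.

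\begin{lemma}
\label{lem:replicates}
Let $f\in\Fc(M)$ with $\tau>0$. Then:
\begin{enumerate}
\item[(i)] $\big|\Prob(|\Zbar-\mu|\leq y\tau)-(2\Phi(y)-1)\big|\leq\delta$ for every $y\geq0$;
\item[(ii)] $\Prob\big(|\tauhat/\tau-1|>\sqrt\delta\big)\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\kappa:=\E[(Z_1-\mu)^4]/\sigma^4$.
Theorem~\ref{thm:kurtosis} gives $\kappa/R\leq K/R+\rho^2/\tau^2\leq\delta^2$.
By the Cauchy--Schwarz inequality, $\beta\leq\sqrt\kappa$.
The Berry--Esseen error is thus at most $\delta/2$ at each of the two endpoints, which proves (i).

For (ii), the variance of the unbiased sample variance satisfies
\[
\Var\Big(\frac{\tauhat^2}{\tau^2}\Big)=\frac1R\Big(\kappa-\frac{R-3}{R-1}\Big)\leq\delta^2,
\]
because $R\geq3$.
We conclude by Chebyshev's inequality, since $|\tauhat/\tau-1|\leq|\tauhat^2/\tau^2-1|$.
\end{proof}

\end{document}
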